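\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rema}{\bf Remark}

\begin{document}

\title[A normal form for actions of order $4g-4$]{A normal form for actions of order $4g-4$\\ on Riemann surfaces of genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Reyes-Carocca's classification of the compact Riemann surfaces of genus $g \geqslant 8$, with $g-1$ prime, that admit a group of automorphisms of order $4g-4$. Braid moves bring the monodromy to a normal form before the group has been identified. The group, the congruence on $g$ and the equisymmetry of both families are then read off from this form.
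\end{abstract}
\maketitle

\section{Introduction and statement of the result}

By Hurwitz's theorem, a compact Riemann surface of genus $g \geqslant 2$ has at most $84(g-1)$ automorphisms. Well below this bound, the order of a group of automorphisms can still determine the surface, or a small family containing it. This happens notably when $g-1$ is prime. Under that hypothesis, Belolipetsky and Jones \cite{BJ} described the groups of order at least $\lambda(g-1)$, for $\lambda>6$ and $g$ large, and Izquierdo and Reyes-Carocca \cite{IR} dealt with the orders $5(g-1)$ and $6(g-1)$.

The order $4(g-1)$ was settled by Reyes-Carocca \cite[Theorem 1]{RC}, and our purpose is to give a simpler proof of his result. Write $q=g-1$ and
$$G_2=\langle r,s : r^{2q}=s^2=(sr)^2=1\rangle .$$
If the prime $q$ is congruent to $1$ modulo $4$, that is, if $g\equiv 2 \bmod 4$, fix a primitive fourth root of unity $\omega$ in the field $\mathbb{F}_q$ and write
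$$G_1=\langle a,b : a^{q}=b^4=1,\ bab^{-1}=a^{\omega}\rangle .$$
Both groups have order $4q$.

\begin{theo}[Reyes-Carocca]\label{main}
Suppose that $g\geqslant 8$ and that $g-1$ is prime.
\begin{enumerate}
\item The compact Riemann surfaces of genus $g$ on which $G_2$ acts with signature $(0;2,2,2,2,2)$ form an equisymmetric family $\bar{\mathcal F}_g^2$ of complex dimension two.
\item If $g\equiv 2 \bmod 4$, those on which $G_1$ acts with signature $(0;2,2,4,4)$ form an equisymmetric family $\bar{\mathcal F}_g^1$ of complex dimension one.
\item There are no other actions of groups of order $4g-4$ in genus $g$. In particular, a surface with such a group of automorphisms lies in $\bar{\mathcal F}_g^2$ if $g\equiv 0\bmod 4$, and in $\bar{\mathcal F}_g^1\cup\bar{\mathcal F}_g^2$ if $g\equiv 2\bmod 4$.
\end{enumerate}
\end{theo}

The proof in \cite{RC} lists the groups of order $4q$ and tests them against each possible signature. For each of the two groups that survive, a separate computation with exponents and group automorphisms then establishes equisymmetry; the dihedral one splits into several cases. Later, Izquierdo, Jones and Reyes-Carocca \cite{IJR} recovered the groups and signatures within a much wider classification, which covers all orders divisible by $q$. Their argument uses Broughton's table of actions in genus two and the decomposition of a homology representation modulo $q$. Once the group is known to be dihedral and the conjugacy classes of the local monodromies are known, the equisymmetry of $\bar{\mathcal F}_g^2$ also follows from a general theorem of Catanese, L\"onne and Perroni \cite[Theorem 2]{CLP}.

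We reverse the order of the argument, and normalize the monodromy while the group is still unknown. Two of the local monodromies can be made distinct involutions in one coset of the Sylow $q$-subgroup $P$. Their product then generates $P$, so they invert $P$, and braiding them runs through their whole coset. The first consequence identifies the group and the second gives uniqueness of the action. One normalization serves both signatures, and no list of groups, table of actions or representation theory is needed.

Three ingredients are borrowed. The use of the normal subgroup $P$ and of its free action comes from \cite{BJ} and \cite{IJR}. The commutator argument that excludes the signature $(1;2)$ is that of \cite[Section 4]{RC}. The effect of a braid on a pair of involutions is well known; see \cite[Section 2.1]{CLP} and the proof of \cite[Proposition 1]{RC}.

Section \ref{preli} states the standard facts that we use, Section \ref{exist} constructs the two families, and Section \ref{proof} contains the proof of Theorem \ref{main}.

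\section{Preliminaries}\label{preli}

The facts in this section hold for every finite group; see \cite{Br1}, \cite{Br2} and \cite[Section 1]{CLP}. All actions are faithful and holomorphic.

\subsection{Group actions on Riemann surfaces}
Let a finite group $G$ act on a compact Riemann surface $S$ of genus $g\geqslant 2$. The action has {\it signature} $(h;m_1,\ldots,m_n)$ if $S/G$ has genus $h$ and $S\to S/G$ has $n$ branch values, over which the stabilizers have orders $m_1,\ldots,m_n$. The ordering of the $m_i$ is immaterial. The Riemann--Hurwitz formula is
\begin{equation}\label{RH}
2g-2=|G|\Big(2h-2+\sum_{i=1}^n\big(1-\tfrac1{m_i}\big)\Big).
\end{equation}
The monodromy along a standard system of loops gives generators $\alpha_1,\beta_1,\ldots,\alpha_h,\beta_h$, $x_1,\ldots,x_n$ of $G$ such that $x_i$ has order $m_i$ and
\begin{equation}\label{rel}
[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]\,x_1\cdots x_n=1 .
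\end{equation}
When $h=0$ we call $(x_1,\ldots,x_n)$ a {\it generating vector} of the action. By Riemann's existence theorem, every tuple of non-trivial elements that generate $G$ and have product $1$ arises in this way, on a surface whose genus is given by \eqref{RH}.

For $1\leqslant i<n$, the {\it braid move}
$$\Phi_i:\ (\ldots,x_i,\,x_{i+1},\ldots)\longmapsto(\ldots,x_{i+1},\,x_{i+1}^{-1}x_ix_{i+1},\ldots)$$
comes from a change of loops, so it produces another generating vector of the same action.

\subsection{Equisymmetric families}\label{equi}
Two actions are {\it topologically equivalent} if an orientation-preserving homeomorphism between the surfaces conjugates one group onto the other. This is the case whenever a group isomorphism carries a generating vector of the first action to one of the second.

The surfaces that carry an action in a given topological class, of signature $(h;m_1,\ldots,m_n)$, form a closed irreducible subvariety of dimension $3h-3+n$ of the moduli space $\mathscr{M}_g$. It is the closure of a single stratum of Broughton's stratification \cite{Br1}, and is called an {\it equisymmetric family}.

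\section{Existence of the two families}\label{exist}

Let $q=g-1$ be an odd prime. In terms of $a=r^2$, $t=s$ and $z=r^q$, the group $G_2$ is the direct product
\begin{equation}\label{G2}
G_2=\langle a,t : a^q=t^2=(at)^2=1\rangle\times\langle z : z^2=1\rangle .
\end{equation}

\begin{prop}\label{models}
The tuples
$$v_1=\big(ab^2,\ b^2,\ b,\ (ab)^{-1}\big)\quad\mbox{and}\quad v_2=(at,\ t,\ t,\ atz,\ z)$$
are generating vectors of actions in genus $g$ of $G_1$ (for $g\equiv 2\bmod 4$) and of $G_2$. Their signatures are $(0;2,2,4,4)$ and $(0;2,2,2,2,2)$ respectively.
\end{prop}

\begin{proof}
Each tuple generates its group and has product $1$. The entries of $v_2$ are involutions by \eqref{G2}. In $G_1$ the element $b^2$ inverts $a$, so the coset $\langle a\rangle b^2$ consists of involutions. It contains $(ab)^2$, so $ab$ has order $4$. For both signatures the right-hand side of \eqref{RH} is $2q$.
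\end{proof}

Let $\bar{\mathcal F}_g^1$ and $\bar{\mathcal F}_g^2$ be the equisymmetric families determined by $v_1$ and $v_2$. By Subsection \ref{equi}, their dimensions are one and two.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $q=g-1\geqslant 7$ be prime, and let a group $G$ of order $4q$ act on a surface $S$ of genus $g$. We show that, up to an isomorphism of groups, the action has $v_1$ or $v_2$ as a generating vector. As the two signatures are different, this and Proposition \ref{models} give all three parts of the theorem.

By Sylow's theorems, $G$ has a normal subgroup $P$ of order $q$. The quotient $G/P$ has order $4$, so it is abelian. For $x,y \in G$ we write $x\equiv y$ if $xP=yP$.

\begin{claim}\label{c1}
The signature is $(0;2,2,4,4)$ or $(0;2,2,2,2,2)$.
\end{claim}

\begin{proof}
If $P$ has $f$ fixed points and $S/P$ has genus $\gamma$, then \eqref{RH} applied to $P$ reads
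$$f(q-1)=q(4-2\gamma).$$
Thus $q-1\geqslant 6$ divides $4-2\gamma$, which lies between $0$ and $4$. Hence $f=0$, and the stabilizers in $G$ embed in $G/P$. If $n_2$ of the $m_i$ equal $2$ and $n_4$ equal $4$, then \eqref{RH} applied to $G$ reads
$$8h+2n_2+3n_4=10 .$$
The solutions give the two stated signatures and $(1;2)$. In the last case, \eqref{rel} would make the involution $x_1$ a commutator, and hence an element of $P$, which has odd order.
\end{proof}

\begin{claim}\label{c2}
The action has a generating vector $(at,\,t,\,x_3,\ldots,x_n)$ in which $t$ is the involution of $\langle x_3\rangle$, the element $a$ generates $P$, and $tat=a^{-1}$. If $n=4$, then $x_3P$ can be prescribed to be either of the two generators of $G/P$.
\end{claim}

\begin{proof}
Start with any generating vector. Its entries have the same orders in $G/P$ as in $G$, because $q$ is odd. Throughout, $t$ denotes the involution in the cyclic group generated by the current third entry.

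\smallskip

{\it Step 1. We may assume that $x_1\equiv x_2\equiv t$.} Since $G/P$ is abelian, $\Phi_i$ interchanges the cosets of $x_i$ and $x_{i+1}$, so we can arrange the cosets in any order. If $n=4$, put the two involutions first. The group $G/P$ is cyclic and has only one involution, which gives the assertion. Moreover $x_3x_4\equiv 1$, so either generator of $G/P$ can be put third. If $n=5$, then $G/P$ is generated by involutions and is a Klein four-group. As $x_1\cdots x_5=1$, its three involutions occur among the $x_iP$ with multiplicities of equal parity. These add up to $5$, so they are $3,1,1$, and we put the repeated coset in the first three places.

\smallskip

The next two steps leave the coset in each place unchanged.

\smallskip

{\it Step 2. We may also assume that $x_1\neq x_2$.} Suppose that $x_1=x_2$. Then $x_3\cdots x_n=1$, so $H=\langle x_3,\ldots,x_n\rangle$ has order $4$: it is generated by one element of order $4$, or by two involutions whose product is an involution. As $G=\langle x_2,H\rangle\neq H$, we have $x_2\neq t$, and so $x_2t\in P$ has order $q$. Therefore the involution $x_2$ does not commute with $t$, and hence not with $x_3$. The move $\Phi_2^2$ keeps $x_1$ and replaces $x_2$ by $x_3^{-1}x_2x_3\neq x_2$.

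\smallskip

{\it Step 3. We may also assume that $x_2=t$.} Now $a=x_1x_2$ is a non-trivial element of $P$, so it generates $P$. The move $\Phi_1$ sends $(x_1,x_2)$ to
$$(x_2,\ x_2x_1x_2)=(x_1a,\ x_2a),$$
which is again a pair of involutions with product $a$. So $\Phi_1^k$ sends it to $(x_1a^k,x_2a^k)$. Since $t\in x_2P$, we can choose $k$ with $x_2a^k=t$. The first entry is then $at$. It is an involution, so $tat=a^{-1}$.
\end{proof}

It remains to read off the group from the vector of Claim \ref{c2}.

\medskip

{\bf Signature $(0;2,2,4,4)$.} Put $b=x_3$. Then $t=b^2$, and the vector is
$$\big(ab^2,\ b^2,\ b,\ (ab)^{-1}\big).$$
Write $bab^{-1}=a^{\rho}$ with $\rho\in\mathbb{F}_q$. Since $b^2$ inverts $a$, we have $\rho^2=-1$. Hence $4$ divides $q-1$, that is, $g\equiv 2\bmod 4$, and $\rho=\pm\omega$. The two generators of $G/P$ act on $P$ with exponents $\rho$ and $\rho^{-1}=-\rho$, so by the last part of Claim \ref{c2} we may take $\rho=\omega$. The generators $a,b$ of $G$ now satisfy the defining relations of $G_1$, and $|G|=|G_1|$. Thus $G\cong G_1$, and the vector is $v_1$.

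\medskip

{\bf Signature $(0;2,2,2,2,2)$.} Here $x_3=t$, so $x_4x_5=at$ is an involution that inverts $P$. The involutions $x_4$ and $x_5$ therefore commute, and since each acts on $P$ with exponent $\pm1$, one of them centralizes $P$. As $\Phi_4$ interchanges them, we may assume that it is $z=x_5$. The vector is then
$$(at,\ t,\ t,\ atz,\ z),$$
and $z$ commutes with $a$ and with $at$, hence with $t$. The generators $a,t,z$ of $G$ satisfy the relations \eqref{G2}, and $|G|=|G_2|$. Thus $G\cong G_2$, and the vector is $v_2$.

\medskip

This proves Theorem \ref{main}. \qed

\begin{rema}
The dense stratum of $\bar{\mathcal F}_g^i$ is that of $G_i$ itself; in other words, a general member has no further automorphisms. This is part of \cite[Theorem 2]{RC}, and the subgroup $P$ gives a quick proof of it too. By Singerman's list \cite{Si} of inclusions between Fuchsian groups with Teichm\"uller spaces of equal dimension, the signature $(0;2,2,2,2,2)$ has no proper extension of this kind, and $(0;2,2,4,4)$ extends only to $(0;2,2,2,4)$, with index two. A group $G'$ extending $G_1$ in this way would normalize $P$, which is characteristic in $G_1$. Being generated by three involutions, $G'$ would act on $P$ only with exponents $\pm1$, whereas $b$ acts with exponent $\omega$.
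\end{rema}

\end{document}
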